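# The Asymptotic Equivalence of Semidefinite Relaxation MIMO Detectors of Every Order for Higher-Order QAM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three well-known semidefinite relaxation (SDR) detectors for higher-order QAM were shown to be equivalent by Ma *et al.*, who left open what stronger SDRs can achieve. This paper answers that question for the whole Lasserre hierarchy on large Gaussian channels. For $Q^2$-QAM with no more receive than transmit antennas, the optimal value of every fixed level lies asymptotically between those of two box relaxations, whose half-widths differ by about $1/(2Q)$. On real square channels it follows that, as $Q$ grows, every fixed level has the same limiting symbol error rate as the plain box relaxation. Maximum-likelihood detection reaches that error rate with a noise variance larger by a factor proportional to $Q$. For any QAM size and any antenna ratio, we also identify an explicit penalized least-squares problem at whose value the hierarchy stalls. No complexity assumption is used.

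## I. INTRODUCTION

Semidefinite relaxation (SDR) replaces maximum-likelihood (ML) MIMO detection by a convex program. For higher-order QAM, the polynomial-inspired SDR (PI-SDR) [2], the bound-constrained SDR (BC-SDR) [3] and the virtually antipodal SDR (VA-SDR) [4] do this in different ways. Ma *et al.* [1] proved that VA-SDR equals BC-SDR for every $4^q$-QAM, and that PI-SDR does so for 16-QAM and 64-QAM. They closed by pointing toward stronger relaxations, such as those of [5] and [6]. Further equivalences between particular SDRs appear in [7], [8].

The systematic way to strengthen an SDR is the Lasserre, or sum-of-squares, hierarchy [9]. Each fixed level is a semidefinite program of polynomial size, and the last level is exact. At the other extreme is the box relaxation, whose error rate is known from [10]. For BPSK, a polynomial-time detector is now known to reach the ML recovery threshold [11]. For higher-order QAM it is natural to ask whether a sufficiently high fixed level approaches ML.

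We show that none does. Specifically:

1) For square or overloaded channels, the value of every fixed level is trapped between the values of two nearly identical box relaxations (Theorem 1).
2) For square channels and large QAM sizes, every fixed level has the error rate of the box relaxation, while ML is better by an unbounded margin (Theorem 2).
3) For every QAM size and antenna ratio, no fixed level exceeds an explicit value, and level $d$ attains that value to within $O(\sqrt{\log d/d})$ (Theorem 3).

The closest earlier results are sum-of-squares lower bounds for unbiased $\pm1$ variables. Mohanty, Raghavendra and Xu [12] extended degree-2 solutions to degree 4. Kunisky [13] reached higher degrees with sums over trees and a harmonic projection, for covariances of nearly full rank, and conjectured that low rank needs a correction term. Ghosh *et al.* [14] reached polynomial degree for Gaussian subspaces. Detection requires variables with arbitrary means and variances on a larger alphabet. Our tool for this, Lemma 1, builds on Kunisky's two ideas.

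We also use the eigenprojector solution of [15], the conditioning argument of [16], and the Gaussian comparison method of [10], [18]. A split of the SDR solution into a mean and a diffuse part appears in the nonrigorous analysis of [17].

Section II states the problem and Section III reviews the relaxations. Section IV establishes the equivalence for higher-order QAM. Section V treats all QAM sizes and antenna ratios.

## II. PROBLEM STATEMENT

We use the real-valued model
$$y=Hs+\sigma w,\qquad H\in\mathbb R^{M\times N},\quad w\sim\mathcal N(0,I).$$
The vector $s$ is uniform on $\mathcal A^N$, where $\mathcal A=\{\pm1,\pm3,\dots,\pm B\}$, $B=Q-1$, and $Q$ is even. This corresponds to $Q^2$-QAM. The variables $H,s,w$ are independent.

In the *real channel model*, $H$ has i.i.d. $\mathcal N(0,1/N)$ entries. In the *complex channel model*, it is the real representation of a matrix with i.i.d. $\mathcal{CN}(0,2/N)$ entries.

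We let $N\to\infty$ with $M/N\to\alpha\in(0,\infty)$ and all other parameters fixed. "With high probability" (w.h.p.) and $o(1)$ refer to this limit. In particular, $\|H\|\le2+\sqrt\alpha$ w.h.p.

Write $\|v\|_N=\|v\|/\sqrt N$ and $G=H^TH$, and let $D(v)$ be the diagonal matrix with diagonal $v$. ML detection minimizes
$$f(x)=\|y-Hx\|_N^2$$
over $\mathcal A^N$. The symbol error rate (SER) is the fraction of the $N$ coordinates detected incorrectly.

## III. REVIEW OF THE RELAXATIONS

### A. Box Relaxation and BC-SDR

The box relaxation of half-width $b$ has value
$$V_{\rm box}(b)=\min_{m\in[-b,b]^N}f(m).$$
The box detector uses $b=B$. In terms of a mean $m$ and a covariance $C$, BC-SDR is
$$V_{\rm BC}=\min\big\{f(m)+\operatorname{tr}(GC)/N:\ C\succeq0,\ 1\le m_i^2+C_{ii}\le B^2\big\}.$$
By [1], our statements about BC-SDR also cover VA-SDR, and PI-SDR for 16-QAM and 64-QAM.

### B. The Lasserre Hierarchy

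Let $\mathcal V_d$ be the span of the functions on $\mathcal A^N$ that depend on at most $d$ coordinates. A *level-$d$ pseudo-expectation* is a linear functional $L$ on $\mathcal V_{2d}$ such that
$$L(1)=1,\qquad L(p^2)\ge0\quad\text{for all }p\in\mathcal V_d.$$
The level-$d$ SDR has value $V_d=\min_LL(f)$.

This form of the hierarchy includes all functions of a symbol as variables, such as its powers, its bits and its indicators. A valid inequality involving at most $d$ symbols is the square of an element of $\mathcal V_d$, so it is enforced. Hence any relaxation assembled from such variables and inequalities, at any fixed order, is dominated by some fixed level.

Put $m=L(x)$ and $C=L(xx^T)-mm^T$. Then $C\succeq0$ and $L(f)=f(m)+\operatorname{tr}(GC)/N$. Moreover, $(m_i,\sqrt{C_{ii}})$ lies in the set $\mathcal R$ of mean and standard deviation pairs of laws on $\mathcal A$:
$$\mathcal R=\{(m,r):\ |m|\le B,\ r\ge0,\ (m-a)(a'-m)\le r^2\le B^2-m^2\},$$
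where $a\le m\le a'$ are adjacent points of $\mathcal A$. Consequently,
$$V_{\rm box}(B)\le V_{\rm BC}\le V_1\le V_2\le\cdots\le V_N=\min_{\mathcal A^N}f.\tag{1}$$
Each relaxation has a soft output $m\in[-B,B]^N$. *Simple rounding* maps each $m_i$ to a nearest point of $\mathcal A$.

## IV. EQUIVALENCE OF ALL FIXED LEVELS FOR HIGHER-ORDER QAM

### A. Main Results and Implications

**Theorem 1** *Consider either channel model with $\alpha\le1$, and put $B'=\sqrt{B^2-1}$. For every fixed $d$, w.h.p.,*
$$V_{\rm box}(B)\le V_{\rm BC}\le V_d\le V_{\rm box}(B')+o(1).$$

To state the consequence for error rates, let $g_0$ be standard normal and define
$$k(\tau)=2\sum_{j\ge0}\mathrm E(\tau g_0-2j)_+^2,\qquad\psi(\tau)=\frac{t+k(\tau)}{2\tau},\qquad t,\tau>0.$$
The function $\psi$ is strictly convex, being $t/(2\tau)$ plus a sum of perspectives of convex functions. Its minimizer $\tau_t$ solves $\tau k'(\tau)-k(\tau)=t$. Thus
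$$p_t=\Pr(|\tau_tg_0|>1)$$
increases continuously from $0$ to $1$ with $t$.

**Theorem 2** *Consider the real channel model with $M=N$.*

1) *Fix $t,\gamma>0$ and let $\sigma^2=t/Q$. There is $Q_0(t,\gamma)$ such that the following holds w.h.p., for every $Q\ge Q_0$ and every fixed $d$. Simple rounding of any optimal solution of the box relaxation, of BC-SDR, or of the level-$d$ SDR has $|\mathrm{SER}-p_t|\le\gamma$.*
2) *For every $Q$ and $\sigma>0$, the ML detector has $\mathrm{SER}\le40\sigma^2$ w.h.p.*

Several remarks are in order.

1) The two half-widths in Theorem 1 are $7$ and $6.93$ for 64-QAM, and $15$ and $14.97$ for 256-QAM. The entire hierarchy is worth no more than this change in the box.
2) The threshold $Q_0$ does not depend on $d$. Raising the level therefore does not change the limiting error rate curve.
3) The relaxations have error rate about $p_t$ at noise variance $t/Q$, whereas ML meets that target at variance $p_t/40$. The gap is at least $10\log_{10}Q-O(1)$ dB. It grows by about $1.5$ dB for each additional bit per QAM symbol.

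### B. Proof of Theorem 1

The main step is the following deterministic lemma, proved in Appendix A. A *correlation matrix* is a positive semidefinite matrix with unit diagonal.

**Lemma 1** *For each $d$, $Q$ and $\eta\in(0,1)$ there is $\varepsilon_0>0$, independent of $N$, with the following property. Let $\nu_1,\dots,\nu_N$ be laws on $\mathcal A$ with all masses at least $\eta$, means $m_i$, and standard deviations $r_i$. Let $R$ be a correlation matrix with spectrum in $[\eta,1/\eta]$ and $|R_{ij}|\le\varepsilon_0$ for $i\ne j$. Then some level-$d$ pseudo-expectation has marginals $\nu_i$ and covariance $D(r)RD(r)$.*

We use the lemma in the following form. Suppose that all $(m_i,r_i)\in\mathcal R$, and that $R$ is a correlation matrix with bounded norm and with off-diagonal entries uniformly $o(1)$. Then, w.h.p.,
$$V_d\le f(m)+\operatorname{tr}\big(GD(r)RD(r)\big)/N+o(1).\tag{2}$$
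To see this, choose laws with the given moments. Mix each with the uniform law, and mix $R$ with $I$, using a small weight $p$. Lemma 1 then applies for large $N$.

The trace term in (2) is $\|HD(r)R^{1/2}\|_F^2/N$, and $\|D(v)R^{1/2}\|_F=\|v\|$ for every $v$. This term is therefore Lipschitz in $r\in[0,B]^N$ with respect to $\|\cdot\|_N$, uniformly in $R$. Hence the mixing changes the right side of (2) by $O(\sqrt p)$. As $p$ is arbitrary, (2) follows.

Now let $m$ attain $V_{\rm box}(B')$. We have $(m_i-a)(a'-m_i)\le1\le B^2-m_i^2$, so $(m_i,1)\in\mathcal R$ for all $i$. We may thus take $r=\mathbf 1$.

Fix a small $\delta>0$. Let $\Pi$ project onto the eigenvectors of $G$ with the $n=2\lfloor\delta N/2\rfloor$ smallest eigenvalues, breaking ties at random. In the complex model, take the real representation of the corresponding complex projector.

The range of $\Pi$ is a uniformly random real or complex subspace. For each fixed unit vector $v$, the variable $v^T\Pi v$ therefore has a beta distribution with mean $n/N$. Apply its tail bound to $e_i$ and $(e_i\pm e_j)/\sqrt2$. It follows that all entries of $(N/n)\Pi-I$ are $O(\sqrt{\log N/N})$ w.h.p.

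Let $R$ be $(N/n)\Pi$ rescaled to have unit diagonal. Then $\|R\|\le2/\delta$. Since $\alpha\le1$, zero lies in the support of the Marchenko–Pastur law of $G$. Hence $\operatorname{tr}(GR)/N\le\lambda_\delta+o(1)$, where $\lambda_\delta\to0$ as $\delta\to0$. Equations (1) and (2) complete the proof. ∎

### C. Proof of Theorem 2

We use the Gaussian min-max theorem [18]. Let $\Gamma,g,h$ have i.i.d. standard normal entries, let $u,v$ range over compact sets, and let $\phi$ be continuous. Then
$$\Pr\Big(\min_v\max_u\,[u^T\Gamma v+\phi(v,u)]<c\Big)\le2\Pr\Big(\min_v\max_u\,[\|v\|h^Tu+\|u\|g^Tv+\phi(v,u)]\le c\Big).\tag{3}$$
If the sets are convex and $\phi$ is convex-concave, the same bound holds for the upper tails.

Condition on $s$ and write $e=m-s$. Take $\Gamma=[\sqrt NH,-w]$ and $v=(e,\sigma\sqrt N)$, with $u$ in the unit ball. Up to $o(1)$, (3) compares the minimum of $\sqrt{f(s+e)}$ over a bounded set of $e$ with the minimum of
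$$A(e)=\sqrt{\sigma^2+\|e\|_N^2}-g^Te/N,\qquad g\sim\mathcal N(0,I_N).$$
Since $\|g\|_N\to1$, the arithmetic-geometric mean inequality gives
$$A(e)\le\frac{\sigma^2+\|e-\tau g\|_N^2}{2\tau}+o(1),\tag{4}$$
with equality up to $o(1)$ when $\tau^2=\sigma^2+\|e\|_N^2$.

Put $\kappa_b(\tau)=\mathrm E(|s_1+\tau g_1|-b)_+^2$. Then
$$Q\kappa_b(\tau)=2\sum_{j=0}^{Q-1}\mathrm E(\tau g_0-2j+B-b)_+^2.$$
For both $b=B$ and $b=B'$, this tends to $k(\tau)$ as $Q\to\infty$. Fix a small $\xi>0$.

*1) Bounding the residual:* Choose $m$ by clipping $s+\tau_tg$ to $[-B',B']^N$. For large $Q$, (4) and the convex case of (3) give $\sqrt{V_{\rm box}(B')}\le(\psi(\tau_t)+\xi)/Q$ w.h.p. By Theorem 1, every soft output under consideration satisfies, w.h.p.,
$$\sqrt{f(m)}\le(\psi(\tau_t)+2\xi)/Q.\tag{5}$$

*2) Locating the points with small residual:* Suppose $s+e\in[-B,B]^N$ and $A(e)\le(\psi(\tau_t)+3\xi)/Q$. Set $\tau^2=\sigma^2+\|e\|_N^2$. The law of large numbers, applied uniformly over the bounded range of $\tau$, gives $\|e-\tau g\|_N^2\ge\kappa_B(\tau)-o(1)$. The equality case of (4) therefore implies
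$$\frac{t+Q\kappa_B(\tau)}{2\tau}\le\psi(\tau_t)+4\xi,\qquad\|e-\tau g\|_N^2\le\frac{2\tau(\psi(\tau_t)+4\xi)}{Q}.$$
The left side of the first inequality is convex in $\tau$ and converges pointwise to $\psi$. Hence $|\tau-\tau_t|$, and with it $\|e-\tau_tg\|_N$, is as small as desired once $\xi$ is small and $Q$ is large.

Let $\mathcal E$ be the compact set of $e$ with $s+e\in[-B,B]^N$ for which at least one of the following holds:

- a fraction at least $p_t+\gamma$ of the entries have $|e_i|\ge1$;
- a fraction at least $1-p_t+\gamma$ of the entries have $|e_i|\le1$.

W.h.p. no element of $\mathcal E$ is close to $\tau_tg$. Thus $\min_{\mathcal E}A>(\psi(\tau_t)+3\xi)/Q$. By (3), w.h.p. no point of $s+\mathcal E$ satisfies (5). A rounding error requires $|e_i|\ge1$, and a correct decision requires $|e_i|\le1$. This proves the first assertion.

*3) The ML detector:* Assume $p=40\sigma^2\le1$, since otherwise there is nothing to prove. A competitor $x=s+2z$ with error rate at least $p$ has $z\in\mathbb Z^N$ and $\rho=\|z\|_N^2\ge p$. The Chernoff bound gives
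$$\Pr(f(x)\le f(s))\le\mathrm E\,e^{-\|Hz\|^2/(2\sigma^2)}=(1+\rho/\sigma^2)^{-N/2}.$$
By comparison with the volume of a ball, at most $(2\pi e)^{N/2}(\sqrt\rho+\frac12)^N$ integer vectors have this norm. Their total contribution is at most
$$\Big(2\pi e\cdot\frac{9\sigma^2}{4p}\Big)^{N/2}\le0.97^{N/2}.$$
There are at most $NQ^2$ values of $\rho$, so the union bound tends to zero. ∎

## V. GENERALIZATIONS TO ALL QAM SIZES AND ANTENNA RATIOS

Theorem 1 assigns the same variance to every symbol. Optimizing the variances as well gives the exact reach of the hierarchy. For $r\in[0,\infty)^N$ with average $\bar r$, define
$$\Phi(r)=\big(\sqrt\alpha\,\|r\|_N-\bar r\big)_+^2,\qquad V_*=\min_{(m_i,r_i)\in\mathcal R}\ \big[f(m)+\Phi(r)\big].$$

**Theorem 3** *Consider the real channel model with any $\alpha$, $Q$ and $\sigma$. There is $K=K(\alpha,Q)$ such that, for every fixed $d\ge2$, w.h.p.,*
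$$V_*-K\sqrt{\frac{\log d}{d}}\le V_d\le V_*+o(1).$$

The proof rests on two lemmas, shown in Appendices B and C. Both hold simultaneously for all $r$, so $r$ may depend on the channel.

**Lemma 2** *For each $\delta>0$ there is $K_\delta$ such that the following holds w.h.p. For every $r\in[0,B]^N$, some correlation matrix $R$ has norm at most $K_\delta$, off-diagonal entries at most $K_\delta N^{-1/6}$ in magnitude, and*
$$\operatorname{tr}\big(GD(r)RD(r)\big)/N\le\Phi(r)+\delta.$$

**Lemma 3** *There is $K=K(\alpha,Q)$ such that the following holds w.h.p. for each $\delta\in(0,\frac12)$. Every $C\succeq0$ with $C_{ii}=r_i^2\le B^2$ satisfies*
$$\operatorname{tr}(GC)/N\ge\Phi(r)-K\delta-K\sqrt{\log(1/\delta)}\,\|C\|_F/N.$$

*Proof of Theorem 3:* The upper bound follows from Lemma 2 and (2).

For the lower bound we condition, as in [16]. Let $L$ be optimal at level $d$. Its restriction to functions of any fixed $d$ coordinates is expectation under a probability law. If $E$ specifies $n\le d-2$ coordinates and $L(1_E)>0$, then $L(1_E\,\cdot)/L(1_E)$ is a pseudo-expectation of level $d-n$. The value $L(f)$ is the average of the conditional values.

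Conditioning on one more coordinate $x_j$ lowers the expected variance of $x_i$ by at least $C_{ij}^2/B^2$. For uniformly random $j$, it therefore lowers $\mathrm E\operatorname{tr}C$ by at least $\mathrm E\|C\|_F^2/(NB^2)$. Initially $\operatorname{tr}C\le NB^2$. Hence, after some number $n\le d-2$ of random conditionings,
$$\mathrm E\|C\|_F^2\le B^4N^2/(d-1).$$
Apply Lemma 3 with $\delta=1/(2\sqrt d)$ to each conditional covariance, and average. ∎

The same two lemmas give a criterion for exact collapse.

**Corollary 1** *In the real channel model, if the level-1 SDR has an optimal covariance with $\|C\|_F=o(N)$, then $V_d=V_1+o(1)$ for every fixed $d$.*

Indeed, Lemma 3 gives $V_1\ge V_*-o(1)$, while $V_1\le V_d\le V_*+o(1)$.

## VI. CONCLUSION AND DISCUSSION

The equivalence found in [1] for three SDRs persists asymptotically through the whole hierarchy. On large square channels with large QAM sizes, adding lifted variables or valid inequalities of any fixed order does not improve the limiting error rate of the box relaxation. For other sizes and antenna ratios, the hierarchy stalls at $V_*$.

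These results concern fixed levels, and Theorem 2 concerns simple rounding. They do not exclude gains for small systems, or for a fixed small constellation at high SNR. They are not hardness results for arbitrary algorithms. Theorems 2 and 3 are proved for the real channel model only. It remains open to extend them to the complex model, and to determine when the condition in Corollary 1 holds.

## APPENDIX

### A. Proof of Lemma 1

Put $\rho_{ij}=R_{ij}$ for $i\ne j$, $\rho_{ii}=0$, and $\varepsilon=\max|\rho_{ij}|$. Then $\|\rho\|\le\eta^{-1}$ and $\sum_j\rho_{ij}^2\le\eta^{-2}$.

For each site $i$, choose $X_i=X_i(x_i)\in\mathbb R^{Q-1}$ with mean zero and identity covariance under $\nu_i$, and with first entry $(x_i-m_i)/r_i$. Its entries are bounded by $\eta^{-1/2}$. Vectors in $\mathbb R^{N(Q-1)}$ have one block per site, and a hat denotes the first entry of a block. Set
$$\Delta=\rho\otimes e_1e_1^T,\qquad\Sigma=I+\Delta,\qquad J=I-\Sigma^{-1}.$$

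All power series below are formal. Each estimate concerns the homogeneous parts up to a fixed degree. Implied constants depend on that degree, $Q$ and $\eta$, but not on $N$ or $\varepsilon$.

A degree-$n$ part of a scalar or vector series can be written $A\theta^{\otimes n}$. The series is $O_F(c)$, respectively $O_{op}(c)$, if these matrices can be chosen with Frobenius norm, respectively spectral norm, $O(c)$. For series in $(\theta,\theta')$, these symbols refer to the joint variable. A scalar series is $O_K(c)$ if its parts can be written $(\theta^{\otimes n})^TA\,\theta'^{\otimes n'}$ with $\|A\|=O(c)$.

The following rules are consequences of the standard norm inequalities for matrix and Kronecker products.

- $O_F$ bounds multiply under products of scalar series, and so do $O_K$ bounds. All three types of bound survive substitution of an $O_{op}(1)$ map with no constant term. For $O_K$, the substitution is made separately in $\theta$ and $\theta'$.
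- A map that acts site by site, with bounded coefficients and no constant term, is $O_{op}(1)$.
- The gradient of an $O_F(c)$ scalar is $O_F(c)$, and so is each coordinate of an $O_{op}(c)$ map. The inner product of an $O_F(c)$ vector with an $O_{op}(c')$ map is $O_F(cc')$.
- A *pinned sum* has the form $\sum_{l\in[N]^n}\big(\prod_{j=1}^n\theta_{l_ja_j}\theta'_{l_jb_j}\big)F_l(\theta,\theta')$ with $n\ge1$. If all its coefficients $F_l$ are $O_F(c)$ scalars, then it is $O_K(c)$, because its matrices are block diagonal in $l$.

*1) Construction:* Let $\varphi(u)=\sum_i\varphi_i(u_i)$, where $\varphi_i(u_i)=\log\mathrm E_{\nu_i}e^{u_i\cdot X_i}$. Define $u=u(\theta)$ by $u=\theta+J\nabla\varphi(u)$, or equivalently by
$$u=\Sigma\theta+\Delta(\nabla\varphi(u)-u).\tag{6}$$
Since $\nabla\varphi(u)-u$ starts in degree two, (6) determines $u$ recursively. Both $u$ and $\mu=\nabla\varphi(u)$ are $O_{op}(1)$ and have linear part $\Sigma\theta$. Put
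$$W_0=\varphi(u)-\tfrac12\mu^TJ\mu,\qquad P(\mu)=\tfrac14\sum_{i,j}\rho_{ij}^2\hat\mu_i^2\hat\mu_j^2,\qquad W=W_0+P(\mu).$$
Here $W_0$ is the classical mean-field generating function of trees, and $P$ is a correction needed for positivity. Differentiation gives $\nabla W_0=\mu$.

As a function of $\mu$, the gradient $\nabla P$ has nonzero entries $\hat\mu_i\sum_j\rho_{ij}^2\hat\mu_j^2$. The corresponding matrix rows have disjoint supports and norm at most $\varepsilon/\eta$. Thus $\nabla P=O_{op}(\varepsilon)$.

The products $\prod_{i\in S}X_{ia_i}$, over sets $S$ of distinct sites, form a basis of the functions on $\mathcal A^N$. Define
$$L\Big(\prod_{i\in S}X_{ia_i}\Big)=\Big(\prod_{i\in S}\partial_{ia_i}\Big)e^W\Big|_{\theta=0}.$$
Since $W=\frac12\theta^T\Sigma\theta+\cdots$, we have $L(1)=1$, and $L$ has the required marginals and covariance. It remains to prove positivity.

*2) Moments of products:* Write $X_{ia}X_{ib}=\delta_{ab}+\sum_c\gamma_{iabc}X_{ic}$, and define
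$$\mathcal D_{iab}=\partial_{ia}\partial_{ib}-\delta_{ab}-\sum_c\gamma_{iabc}\partial_{ic}.$$
This operator annihilates $e^{\varphi_i}$. Since $\nabla W_0=\nabla\varphi(u)$, it follows that
$$e^{-W_0}\mathcal D_{iab}e^{W_0}=\big(\nabla^2W_0-\nabla^2\varphi(u)\big)_{ia,ib}.$$
Write $\nabla^2\varphi(u)=I+T$, where $T$ is block diagonal and has no constant term. Differentiating (6) gives
$$\nabla^2W_0-\nabla^2\varphi(u)=(I+T)\sum_{n\ge0}(\Delta T)^n\Delta\,(I+T).$$
The $n=0$ term vanishes in the $i$th diagonal block. For $n\ge1$, every intermediate site carries a factor of $u$, so different paths contribute orthogonal tensors. The squared Frobenius norm is therefore at most a constant times
$$\sum_{j_1,\dots,j_n}\rho_{ij_1}^2\rho_{j_1j_2}^2\cdots\rho_{j_ni}^2\le\varepsilon^2\eta^{-2n}.$$

By symmetry of $\nabla^2W_0$, we have $\partial_{ia}\mu=\nabla\mu_{ia}=O_F(1)$. Hence $\partial_{ia}[P(\mu)]=O_F(\varepsilon)$ and $\partial_{ia}W=O_F(1)$. We conclude that $\mathcal D_{iab}e^W=O_F(\varepsilon)e^W$. By the product rule, applying further operators $\mathcal D$ preserves this form.

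Let $\equiv$ denote equality modulo all products $\theta_{ia}\theta_{ib}$ and $\theta'_{ia}\theta'_{ib}$. Then
$$e^{(\theta+\theta')\cdot X}\equiv\prod_i(1+\theta_i\cdot X_i)(1+\theta'_i\cdot X_i).$$
To apply $L$, reduce each factor to an affine function of $X_i$, replace $X_i$ by $\partial_i$, and apply the result to $e^W$ at zero. The $i$th factor becomes congruent to
$$e^{(\theta_i+\theta'_i)\cdot\partial_i}\Big(1-\sum_{a,b}\theta_{ia}\theta'_{ib}\mathcal D_{iab}\Big).$$
The exponentials shift the argument to $\theta+\theta'$. The terms containing an operator $\mathcal D$ form pinned sums. Therefore
$$L\big(e^{(\theta+\theta')\cdot X}\big)\equiv e^{W(\theta+\theta')}\big(1+O_K(\varepsilon)\big).\tag{7}$$

*3) Splitting $W$:* Let $u',\mu'$ correspond to $\theta'$, and put $\ell(x)=\log(1+x)-x$. We claim that
$$W(\theta+\theta')-W(\theta)-W(\theta')=\Omega(\mu,\mu')+O_K(\varepsilon),\tag{8}$$
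where
$$\Omega(\mu,\mu')=\mu^T\Sigma^{-1}\mu'+\sum_i\ell(\mu_i\cdot\mu'_i)+\tfrac12\sum_{i,j}\rho_{ij}^2\hat\mu_i^2\hat\mu_j'^2=O_K(1).$$

We work in the variables $u,u'$ and substitute at the end. Write $u(\theta+\theta')=u+u'+h$ and $\mu(\theta+\theta')=\mu+\mu'+q$. Then $h=Jq$, and so
$$q=h+\Xi,\qquad h=\Delta\Xi,\qquad\Xi=\nabla\varphi(u+u'+h)-\nabla\varphi(u)-\nabla\varphi(u')-h.$$
In particular, $h$ and $q$ are $O_{op}(1)$.

We show by induction on the degree that $h$ and $\Xi$ are finite sums of pinned sums whose vector coefficients $F_l$ are $O_F(1)$. We also show that, for $h$, each coordinate of each $F_l$ is $O_F(\varepsilon)$. Every monomial of $\Xi_i$ is of one of three kinds.

- It has no factor of $h_i$. Then it contains both $u_i$ and $u'_i$, so we pin $i$. Multiplication by $\Delta$ gives coordinates of size $O(|\rho_{ji}|)$.
- It has one factor of $h_i$, and at least one factor of $u_i$ or $u'_i$. The coefficient has total norm $O(1)$ and coordinates of norm $O(\varepsilon)$. The latter factor makes different sites orthogonal. After multiplication by $\Delta$, each coordinate thus has squared norm $O(\varepsilon^2\sum_i\rho_{ji}^2)$.
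- It has at least two factors of $h_i$. The whole coefficient is then $O_F(\varepsilon)$.

This completes the induction.

Expanding a tilted density in the basis $1,X_i$ gives $e^{u_i\cdot X_i-\varphi_i(u_i)}=1+\mu_i\cdot X_i$. Multiplying two such identities and taking expectations yields
$$\varphi_i(u_i+u'_i)-\varphi_i(u_i)-\varphi_i(u'_i)=\log(1+\mu_i\cdot\mu'_i).$$
Using $Jq=h$, we find that $W_0(\theta+\theta')-W_0(\theta)-W_0(\theta')$ equals the first two terms of $\Omega$ plus
$$\varphi(u+u'+h)-\varphi(u+u')-(\mu+\mu')\cdot h-\tfrac12q\cdot h.$$

This remainder is a sum over sites of monomials containing $h_i$. Those linear in $h_i$ contain both $u_i$ and $u'_i$, so we pin $i$ and use the coordinate bound. Those quadratic in $h_i$ contain $u_i$ or $u'_i$, so different sites are orthogonal and their sum has coefficients $O_F(\varepsilon)$. For three or more factors of $h_i$, bound one by its coordinate bound and apply Cauchy–Schwarz to two others. In all cases the contribution is $O_K(\varepsilon)$.

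Next,
$$P(\mu+\mu'+q)-P(\mu+\mu')=\int_0^1q\cdot\nabla P(\mu+\mu'+\lambda q)\,d\lambda=O_K(\varepsilon),$$
because $q$ is pinned and $\nabla P=O_{op}(\varepsilon)$.

Finally, $P(\mu+\mu')-P(\mu)-P(\mu')$ is the last term of $\Omega$ plus terms containing some $\hat\mu_i\hat\mu'_i$. Pinning $i$ leaves a coefficient of norm $O((\sum_j\rho_{ij}^4)^{1/2})=O(\varepsilon)$. This proves (8).

*4) A positive kernel:* Let $z$ be circular complex Gaussian with covariance $\Sigma$. Using the bilinear dot product, define
$$\Psi(\mu,z)=\exp\Big(\mu^T\Sigma^{-1}z+\sum_i\ell(\mu_i\cdot z_i)\Big).$$
We claim that
$$\log\mathrm E\big[\Psi(\mu,z)\Psi(\mu',\bar z)\big]=\Omega(\mu,\mu')+O_K(\varepsilon).\tag{25}$$

Set $c_i=\mu_i\cdot\mu'_i$, $a_i=\mu_i\cdot z_i$ and $b_i=\mu'_i\cdot\bar z_i$. The Gaussian shift formula turns the expectation into
$$e^{\mu^T\Sigma^{-1}\mu'}\ \mathrm E\prod_i(1+c_i+a_i)(1+c_i+b_i)e^{-2c_i-a_i-b_i}.$$
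By Wick's formula, $\mathrm E$ amounts to applying $\exp(\partial_z^T(I+\Delta)\partial_{\bar z})$ at zero. The $I$ part acts on the $i$th factor as $\exp(c_i\partial_{a_i}\partial_{b_i})$. It produces
$$e^{-c_i-a_i-b_i}\big((1+a_i)(1+b_i)+c_i\big)=e^{\ell(c_i)+\chi_i}.$$
Here $\chi_i$ is $\ell(a_i)+\ell(b_i)$ plus monomials that are divisible by $c_i$ and contain $a_i$ or $b_i$.

The logarithm of the remaining Wick expectation is a sum over connected diagrams, finitely many in each degree. A vertex carries a site label and a monomial of $\chi$. An edge pairs $a_i$ with $b_j$ and has weight $\rho_{ij}\hat\mu_i\hat\mu'_j$, so self-loops vanish.

Call a vertex *mixed* if its monomial contains $c_i$. Otherwise call it *left* or *right*, according as it comes from $\ell(a_i)$ or $\ell(b_i)$. Vertices that are not mixed have degree at least two.

*Diagrams with a mixed vertex.* Pin all mixed vertices. The squared Frobenius norm of the coefficient is at most a constant times $\sum\prod_{\rm edges}\rho^2$, summed over the other labels. Choose a spanning forest with exactly one mixed vertex in each component.

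At least one edge lies outside this forest. Otherwise the diagram would be a tree with a single mixed vertex, although all its leaves must be mixed. An edge outside the forest contributes $\varepsilon^2$, and each forest edge contributes at most $\eta^{-2}$ on summation. The diagram is therefore $O_K(\varepsilon)$.

*Diagrams with no mixed vertex.* These are bipartite, with minimum degree at least two. The double edge contributes exactly the last term of $\Omega$. For every other diagram, we bound the bilinear form of its matrix on unit vectors $U$ and $U'$, indexed by the left and right labels.

Suppose first that there are more edges than vertices. Orient a spanning subgraph with one cycle so that each vertex is assigned a distinct incident edge. Bound the unassigned edges by $\varepsilon$. Apply Cauchy–Schwarz, grouping $U$ with the edges assigned to right vertices and $U'$ with those assigned to left vertices. Both factors are $O(1)$.

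Otherwise the diagram is a cycle $i_1j_1i_2j_2\cdots i_nj_n$ with $n\ge2$. Sum first over $i_1,j_1$, using the spectral bound on $\rho$ for the edge $i_1j_1$. Bound $|\rho_{i_2j_2}|$ by $\varepsilon$. Cauchy–Schwarz leaves the square roots of
$$\sum U(i)^2\rho_{i_1j_n}^2\prod_{p=2}^{n-1}\rho_{i_{p+1}j_p}^2\qquad\text{and}\qquad\sum U'(j)^2\rho_{i_2j_1}^2\prod_{p=3}^n\rho_{i_pj_p}^2.$$
The first sum omits $j_1$ and the second omits $i_1$. Both are $O(1)$. This proves (9).

*5) Combining the estimates:* Equations (7)–(9) give
$$L\big(e^{(\theta+\theta')\cdot X}\big)e^{-W(\theta)-W(\theta')}\equiv\mathrm E\big[\Psi(\mu(\theta),z)\Psi(\mu(\theta'),\bar z)\big]+O_K(\varepsilon).$$
Call a monomial *multilinear* if it uses each site at most once. Let $\Lambda$ be a real linear combination of the functionals that extract multilinear coefficients of degree at most $d$. Write $\|\Lambda\|$ for the Euclidean norm of its weights.

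By triangularity, every element of $\mathcal V_d$ has the form $p=\Lambda[e^{\theta\cdot X-W(\theta)}]$. Applying $\Lambda$ in both variables gives
$$L(p^2)=\mathrm E|\pi(z)|^2+O(\varepsilon)\|\Lambda\|^2,\qquad\pi(z)=\Lambda[\Psi(\mu(\theta),z)].$$

The polynomial $\pi$ has degree at most $d$. A homogeneous part with symmetric tensor $A$ of order $n$ contributes $n!\langle A,\Sigma^{\otimes n}A\rangle$ to $\mathrm E|\pi|^2$, and parts of different degrees are orthogonal. Thus $\mathrm E|\pi|^2$ is at least $\eta^d$ times the sum of the squared multilinear coefficients of $\pi$.

Because $\ell$ starts in degree two, those coefficients are
$$\Lambda\Big[\prod_{i\in S}\big(\Sigma^{-1}\mu(\theta)\big)_{ia_i}\Big].$$
The map $\Sigma^{-1}\mu(\theta)=\theta+\cdots$ is $O_{op}(1)$. Hence the map from the weights of $\Lambda$ to these coefficients is block triangular by degree, with identity diagonal and bounded blocks. Its inverse is bounded.

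We conclude that $L(p^2)\ge(c-O(\varepsilon))\|\Lambda\|^2$, for some $c=c(d,Q,\eta)>0$. This is nonnegative when $\varepsilon\le\varepsilon_0$. ∎

### B. Proof of Lemma 2

For $x\ge0$, $z\in\mathbb R$ and $0<b<\alpha$, Cauchy–Schwarz gives
$$(\sqrt\alpha\,x-z)_+^2+\frac{b}{\alpha-b}z^2\ge bx^2.\tag{10}$$

*1) Discretizing $r$:* Sort $r$ and split the indices into $n$ blocks whose sizes differ by at most one. On block $l$, replace $r$ by the least multiple $\omega_l$ of $1/n$ exceeding its maximum there. This changes $r$ by $O(n^{-1/2})$ in $\|\cdot\|_N$.

Both $\Phi$ and the trace term are Lipschitz in $r$. It therefore suffices to treat a fixed large $n$ and each of the finitely many vectors $\omega$, uniformly over all partitions. Write $\Phi(\omega)$ for the limiting value of $\Phi$ on the block-constant vector.

*2) A polynomial solution for one partition:* Let $E_l$ be the coordinate projector of block $l$. For polynomials in $G,E_1,\dots,E_n$, the limit $\mathsf t(\cdot)=\lim\mathrm E\operatorname{tr}(\cdot)/N$ exists by asymptotic freeness [20]. Consider the convex cone of vectors
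$$\big(\mathsf t(E_1Y),\dots,\mathsf t(E_nY),\ \mathsf t(GY)+c\big),$$
where $c\ge0$ and $Y$ is a finite sum of terms $ZZ^T$, each $Z$ being such a polynomial. We claim that its closure contains $(\omega_1^2/n,\dots,\omega_n^2/n,\Phi(\omega))$.

If not, some functional $(\beta_1,\dots,\beta_n,\beta_0)$ is nonnegative on the cone and negative at this point. Necessarily $\beta_0\ge0$. If $\beta_0=0$, then taking $Y=E_l$ gives $\beta_l\ge0$, a contradiction. So assume $\beta_0=1$, and put $G_\beta=G+\sum_l\beta_lE_l$.

Taking $Y=p(G_\beta)^2$ for arbitrary polynomials $p$ shows that the limiting spectral law of $G_\beta$ is supported in $[0,\infty)$. By [19], its Stieltjes transform $S$ satisfies, for $\lambda<0$,
$$S(\lambda)=\frac1n\sum_l\frac1{\beta_l-\lambda+b},\qquad b=\frac\alpha{1+S(\lambda)}\in(0,\alpha).$$
The denominators are positive as $\lambda\to-\infty$. They remain positive for all $\lambda<0$, since $S$ is finite there. Cauchy–Schwarz, the identity $S=(\alpha-b)/b$, and (10) now give
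$$\frac1n\sum_l(\beta_l-\lambda)\omega_l^2\ge\frac b{\alpha-b}\Big(\frac1n\sum_l\omega_l\Big)^2-\frac bn\sum_l\omega_l^2\ge-\Phi(\omega).$$
Letting $\lambda\uparrow0$ contradicts the choice of the functional.

Thus, for any $\delta'>0$, some polynomial $Y$ of the stated form has $|n\,\mathsf t(E_lY)-\omega_l^2|\le\delta'$ for all $l$, and $\mathsf t(GY)\le\Phi(\omega)+\delta'$.

*3) Uniformity over partitions:* Replace $H$ by its Frobenius projection onto $\{\|H\|\le2+\sqrt\alpha\}$. W.h.p. this changes nothing, and it does not affect the limits above. Now $Y$ has bounded norm and is Lipschitz in $H$ in the Frobenius norm. By sign and permutation symmetry, $\mathrm EY$ is diagonal and constant on each block.

Let $A$ have entries in $\{0,\pm1\}$, with at most one nonzero entry per row and column. Gaussian concentration gives
$$\Pr\big(|\langle A,Y-\mathrm EY\rangle|>N^{2/3}\big)\le2e^{-cN^{4/3}}.$$
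The same bound holds for the deviation of $\operatorname{tr}(GY)$. There are only $e^{O(N\log N)}$ choices of $A$ and of the partition, so w.h.p. none of these deviations occurs.

Consider a maximal family of entries of $Y-\mathrm EY$ that exceed $N^{-1/6}$ in magnitude and lie in distinct rows and columns. It has at most $N^{5/6}$ members. After discarding the indices it occupies, every remaining entry is at most $N^{-1/6}$ in magnitude.

Write $Y=ZZ^T$. Rescale each retained row of $Z$ to its target length $\omega_l$. Replace the discarded rows by mutually orthogonal vectors of their target lengths, in new dimensions. For small $\delta'$, this changes $\|HZ\|_F^2/N$ by an arbitrarily small amount. The correlation matrix of the new rows has the required properties. ∎

### C. Proof of Lemma 3

Let $\tilde r_i$ be the least multiple of $\delta$ exceeding $r_i$. Put
$$\kappa=\frac{\|\tilde r\|_N}{\sqrt\alpha},\qquad b=\alpha-\frac1{N\kappa}\sum_i\tilde r_i.$$
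Then $\Phi(\tilde r)=\kappa^2b_+^2=\Phi(r)+O(\delta)$. If $b\le0$, there is nothing to prove. Otherwise set $\beta_i=b(\kappa/\tilde r_i-1)$, so that
$$\beta_i+b>0,\qquad\frac1N\sum_i\frac1{\beta_i+b}=\frac{\alpha-b}b.$$

Fix $\tilde r$. Apply (3) to $2u^THv-\|u\|^2+v^TD(\beta)v$, over $\|v\|=1$ and $\|u\|\le2+\sqrt\alpha$. This min-max is a lower bound on $\lambda_{\min}(G+D(\beta))$. The comparison problem is
$$\min_{\|v\|=1}\ (\sqrt\alpha-z)_+^2+v^TD(\beta)v+o(1),\qquad z=-g^Tv/\sqrt N.$$
Cauchy–Schwarz and the law of large numbers give
$$v^TD(\beta)v+b\ge(1-o(1))\frac{b}{\alpha-b}z^2.$$
By (10), the comparison value is at least $-o(1)$. Hence $G+D(\beta)+\delta I\succeq0$ with probability tending to one, at a rate uniform in $\tilde r$.

Project $H$ as in Appendix B, and let $\zeta$ be the Frobenius norm of the negative part of $G+D(\beta)+\delta I$. This function has median zero and is Lipschitz in $H$ with constant $2(2+\sqrt\alpha)$. Therefore $\Pr(\zeta>x)\le e^{-cNx^2}$, where $c=c(\alpha)$.

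There are at most $(B/\delta+1)^N$ choices of $\tilde r$. W.h.p., all of them have $\zeta\le K\sqrt{\log(1/\delta)}$. Finally,
$$\operatorname{tr}(GC)\ge-\zeta\|C\|_F-\delta B^2N-\sum_i\beta_ir_i^2,$$
and, since $r_i\le\tilde r_i$,
$$-\frac1N\sum_i\beta_ir_i^2\ge b\|r\|_N^2-\frac{b\kappa}N\sum_i\tilde r_i=b^2\kappa^2-O(\delta).$$
This proves the lemma. ∎
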